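\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\pog}{\langle G,m\rangle}
\newcommand{\Torx}{\mathcal T_x^2}
\newcommand{\R}{\mathbf R}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Periodic Rigidity on a Variable Torus:\\ A Short Proof Using Stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Nixon and Ross which characterises generic minimal rigidity for plane periodic frameworks with a partially variable lattice, both by Henneberg operations and by counting conditions on a gain graph. The proof rests on one lemma, obtained by perturbing a stress: in any infinitesimal motion of a generic circuit, all the edges turn with the same angular velocity.
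\end{abstract}

\section{Introduction}

Which structures of bars and joints can move only as rigid bodies? For generic placements in the plane the answer depends on the graph alone, and it has both a counting form and a recursive form.

\begin{thm}[Henneberg \cite{Henneberg}, Pollaczek-Geiringer \cite{Geiringer}, Laman \cite{Laman}]\label{thm:laman}
A graph with at least two vertices is generically minimally rigid in the plane if and only if it is $(2,3)$-tight, and this holds if and only if it can be built from one edge by vertex additions and edge splits.
\end{thm}

A periodic framework can be recorded as a finite graph on a torus, with edge labels (gains) that say how each edge winds. Nixon and Ross found the analogue of Theorem \ref{thm:laman} for the torus $\Torx$ on which one generator of the lattice may change its length. Our aim is to reprove their result. The terms in it are defined in Sections \ref{sec:background}, \ref{sec:necessary} and \ref{sec:henneberg}.

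\begin{thm}[Nixon and Ross \cite{NR}]\label{thm:main}
For a gain graph $\pog$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\pog$ is generically minimally rigid on $\Torx$;
\item $G$ is a $P(2,1)$-graph and $m$ is $\Torx$-constructive;
\item $\pog$ can be built from a single $x$-constructive loop by gain-preserving Henneberg operations.
\end{enumerate}
\end{thm}

In the arXiv version of \cite{NR}, to which we refer throughout, $(1)\Leftrightarrow(3)$ is the main theorem, Theorem 1.2, and $(2)\Leftrightarrow(3)$ is Theorem 6.1.

The difficult step in \cite{NR} is $(2)\Rightarrow(3)$. It needs a structure theory for $P(2,1)$-graphs, followed by a long case analysis of the subgraphs that can obstruct the removal of a vertex of degree three. We bypass this step. Lemma \ref{lem:key} shows that all edges of a circuit of the fixed torus turn at the same rate. From this, $(2)\Rightarrow(1)$ follows without induction, and a single argument shows that every kind of edge split preserves rigidity. The implication $(1)\Rightarrow(3)$ then comes down to the rigidity of a triangle. We use only linear algebra and one limit. No earlier characterisation of rigidity is assumed, not even Theorem \ref{thm:laman}.

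\subsection{Results in Context}

The model of periodic rigidity is that of Borcea and Streinu \cite{BS}. Ross \cite{Ross} settled the fixed torus inductively, and Malestein and Theran \cite{MT} settled the fully variable torus using direction networks and matroid decompositions. Closest to Theorem \ref{thm:main}, apart from \cite{NR}, is the work of Theran \cite{Theran}. He obtained Henneberg constructions for the fixed torus and for the variable cylinder by applying the theory of Laman graphs to finite covers. Inductive proofs for other symmetry groups use count matroids on gain graphs \cite{JKT}. A non-inductive line of proofs uses Dilworth truncation \cite{LY,Tanigawa,ADT}. The proof below needs none of these tools.

Several of our ingredients are known. The first half of the proof of Lemma \ref{lem:key} is an infinitesimal form of Connelly's result that a stress of a generic framework is also a stress of every equivalent framework \cite{Connelly}. The second half uses the quarter turn familiar from parallel redrawings \cite{Whiteley}. We have not seen the two combined in this way. The necessary conditions are the usual Maxwell counts, and Proposition \ref{prop:reduce} adapts the classical argument for removing a vertex of degree three \cite{Laman,TW}. For finite frameworks, Heaton and Winter \cite{HW} recently gave a different proof that edge splits preserve rigidity, which like ours avoids special positions.

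\subsection{Outline of Paper}

Section \ref{sec:background} fixes notation. We prove $(1)\Rightarrow(2)$ in Section \ref{sec:necessary}, $(2)\Rightarrow(1)$ in Section \ref{sec:circuits} and $(1)\Leftrightarrow(3)$ in Section \ref{sec:henneberg}. Section \ref{sec:extensions}, which the proof does not use, contains two refinements.

\section{Background}\label{sec:background}

\subsection{Gain Graphs and the Torus $\Torx$}

A \emph{gain graph} $\pog$ is a finite directed multigraph $G=(V,E)$, possibly with loops, together with a map $m:E\to\mathbb Z^2$. An edge from $i$ to $j$ is written $e=\{i,j;m_e\}$ and is identified with $\{j,i;-m_e\}$. The \emph{net gain} $g=(g_x,g_y)$ of a cycle or closed walk is the sum of the gains of its edges, each taken in the direction of travel. A subgraph is \emph{constructive} if it has a cycle with $g\neq0$, and \emph{$x$-constructive} if it has a cycle with $g_x\ne0$.

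Vectors are rows, and $(a,b)^\perp=(-b,a)$. The lattice matrix of $\Torx$ and its derivative with respect to $x$ are
\[
L=\begin{pmatrix}x&0\\y_1&y_2\end{pmatrix},\qquad M=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad y_2\neq0.
\]
The only genericity we ask of the lattice is $x\notin\mathbb Qy_1$. It gives, for $g\in\mathbb Z^2$,
\begin{equation}\label{eq:lattice}
gL\cdot gM=g_x(g_xx+g_yy_1)\neq0\iff g_x\neq0.
\end{equation}
All other lattices are covered by Theorem \ref{thm:general}.

\subsection{The Rigidity Matrices $\R_x$ and $\R_0$}

A position $p:V\to\mathbb R^2$ places the copies of vertex $i$ at the points $p_i+gL$, $g\in\mathbb Z^2$. Given vertex velocities $u:V\to\mathbb R^2$ and a rate of change $s\in\mathbb R$ for $x$, the edge $e=\{i,j;m_e\}$ has \emph{edge vector} and rate of change
\[
d_e=p_j-p_i+m_eL,\qquad \dot d_e=u_j-u_i+s\,m_eM.
\]
The pair $(u,s)$ \emph{preserves} $e$ if $d_e\cdot\dot d_e=0$, and it is an (infinitesimal) \emph{motion} if it preserves every edge. The \emph{rigidity matrix} $\R_x(G)$ is the $|E|\times(2|V|+1)$ matrix of the map $(u,s)\mapsto(d_e\cdot\dot d_e)_{e\in E}$. Up to the sign of its last column it is the matrix of \cite{NR}. Deleting that column, which belongs to $s$, gives the fixed torus matrix $\R_0(G)$.

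The \emph{translations} ($u$ constant, $s=0$) form a $2$-dimensional space of motions. The framework is \emph{rigid} if it has no other motions, and \emph{minimally rigid} if in addition the rows of $\R_x(G)$ are independent. Thus, when $|E|=2|V|-1$, rigidity, minimal rigidity and independence of the rows are all equivalent.

\subsection{Generic Positions}

From now on $p$ is \emph{generic}: its coordinates are algebraically independent over the field generated by the entries of $L$ and $M$. We use two consequences.
\begin{enumerate}[(G1)]
\item Rows of $\R_x$ or of $\R_0$ which are dependent at $p$ are dependent at every position.
\item Distinct pairs $(i,g)$ give distinct points $p_i+gL$. Three such points can be collinear only if they are copies of the same vertex.
\end{enumerate}
For (G1), a minor which vanishes at $p$ vanishes identically. For the last part of (G2), if the three vertices are not all equal then one of them occurs just once, and it can be moved off the line through the other two points. By (G1), minimal rigidity does not depend on the generic position chosen, so we treat it as a property of the gain graph.

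\section{Necessary Conditions for Rigidity on $\Torx$}\label{sec:necessary}

A graph is \emph{$(2,\ell)$-tight} if $|E|=2|V|-\ell$ and every subgraph $(V',E')$ with an edge has $|E'|\le2|V'|-\ell$. We call $G$ a \emph{$P(2,1)$-graph} if $G-e$ is $(2,2)$-tight for some edge $e$. Such a graph is automatically $(2,1)$-tight. Its gain assignment $m$ is \emph{$\Torx$-constructive} if
\begin{enumerate}[(i)]
\item every subgraph with $|E'|=2|V'|-2>0$ is constructive,\footnote{Imposing (i) only on $(2,2)$-tight subgraphs gives the same notion. Given (ii), a subgraph violating (i) has no loops, so a minimal one is $(2,2)$-tight.} and
\item every subgraph with $|E'|=2|V'|-1$ is $x$-constructive.
\end{enumerate}

\begin{prop}\label{prop:necessary}
If $\pog$ is minimally rigid, then $G$ is a $P(2,1)$-graph and $m$ is $\Torx$-constructive.
\end{prop}

\begin{proof}
Deleting a column lowers the rank by at most one, so $\R_0(G-e)$ has independent rows for some edge $e$. For each subgraph of $G-e$ the translations lie in the kernel of $\R_0$. Hence $G-e$ is $(2,2)$-tight.

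Let $H$ be a subgraph of $G$ with $n$ vertices and at least one edge. Its rows in $\R_x$ are independent, so its motions form a space of dimension $2n+1-|E(H)|$. Recall that vectors on the directed edges which sum to zero around every cycle can be written as $z_j-z_i$ for some vectors $z_i$ on the vertices.

If $H$ is not $x$-constructive, write $m_eM=z_j-z_i$ on $H$. Then $(-z,1)$ is a motion, so $|E(H)|\le 2n-2$. If $H$ is not even constructive, we can also write $d_e=w_j-w_i$ on $H$, and $(w^\perp,0)$ is a further motion. It is not a translation, because independent rows have $d_e\ne0$. So $|E(H)|\le2n-3$. These two bounds give (ii) and (i).
\end{proof}

\section{Circuits and Sufficiency}\label{sec:circuits}

A \emph{circuit} is a subgraph $C$, without isolated vertices, whose rows in the \emph{fixed} torus matrix $\R_0$ are minimally dependent. Circuits are connected, since different components use different columns of $\R_0$. A \emph{stress} of $C$ is a dependence among these rows, that is, a vector $\omega$ with
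\begin{equation}\label{eq:stress}
\sum_{e=\{i,j;m_e\}\in E(C)}\omega_e\,d_e\cdot(q_j-q_i)=0\qquad\text{for all }q:V(C)\to\mathbb R^2.
\end{equation}
A nonzero stress of a circuit is unique up to scale and has no zero entry.

A dependence among rows of $\R_x$ is also one among rows of $\R_0$. So every edge which has a nonzero coefficient in such a dependence lies in a circuit.

\begin{lem}\label{lem:key}
Let $(u,s)$ be a motion of a circuit $C$ on $\Torx$. Then there is $\theta\in\mathbb R$ such that $\dot d_e=\theta\,d_e^\perp$ for every edge $e$ of $C$.
\end{lem}

\begin{proof}
Each edge has an angular velocity $\theta_e$ with $\dot d_e=\theta_ed_e^\perp$. Indeed $d_e\cdot\dot d_e=0$, and $d_e=0$ only for a loop of gain zero, where $\dot d_e=0$ too. Let $\omega$ be a nonzero stress of $C$. We show that $(\omega_e\theta_e)$ is again a stress. It is then a multiple of $\omega$, so all the $\theta_e$ are equal.

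Put $A=\R_0(C)$ if $s=0$, and $A=\R_x(C)$ if $s\ne0$. In the second case the motion expresses the last column of $A$ as a combination of the others. So in both cases the dependences among the rows of $A$ at $p$ are exactly the multiples of $\omega$.

Fix $q:V(C)\to\mathbb R^2$. By (G1), for each $t\neq 0$ the rows of $A$ at the position $p+tq$ have a dependence $\omega^t$ of unit length. At this position the edge vectors are $d_e+t(q_j-q_i)$, while the vectors $\dot d_e$ are unchanged. Applying the dependence to $(u,s)$, and using $d_e\cdot\dot d_e=0$, we get
\[
0=\sum_e\omega^t_e\,\bigl(d_e+t(q_j-q_i)\bigr)\cdot\dot d_e=t\sum_e\omega^t_e\,(q_j-q_i)\cdot\dot d_e.
\]
Divide by $t$, and let $t\to0$ along a sequence for which $\omega^t$ converges. The limit is a unit dependence at $p$, hence a nonzero multiple of $\omega$. Therefore
\[
\sum_e\omega_e\theta_e\,d_e^\perp\cdot(q_j-q_i)=0.
\]
This holds for every $q$. Replacing $q$ by $q^\perp$ turns it into \eqref{eq:stress} for $(\omega_e\theta_e)$.
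\end{proof}

\begin{lem}\label{lem:count}
Let $C$ be a circuit with $n$ vertices.
\begin{enumerate}[(a)]
\item $C$ has at least $2n-2$ edges, and at least $2n-1$ if it is constructive.
\item If $C$ is $x$-constructive, then every motion of $C$ has $s=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Summing $\dot d_e=\theta d_e^\perp$ around a closed walk of net gain $g$ gives
\begin{equation}\label{eq:walk}
s\,gM=\theta\,(gL)^\perp.
\end{equation}
Taking the inner product with $gL$ and using \eqref{eq:lattice} proves (b).

Since $C$ is connected, a motion with $s=0$ is determined by $\theta$ and the velocity of one vertex. So $\dim\ker\R_0(C)\le3$. If $C$ is constructive, then \eqref{eq:walk} forces $\theta=0$ for these motions, and $\dim\ker\R_0(C)\le2$. Now (a) follows from
\[
|E(C)|=\rank\R_0(C)+1=2n+1-\dim\ker\R_0(C).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:sufficient}
If $G$ is a $P(2,1)$-graph and $m$ is $\Torx$-constructive, then $\pog$ is minimally rigid.
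\end{prop}

\begin{proof}
A circuit in $G$ with $n$ vertices has $2n-2$ or $2n-1$ edges, by Lemma \ref{lem:count}(a) and $(2,1)$-tightness. With $2n-2$ edges it would be constructive by (i), contrary to the same lemma. So it has $2n-1$ edges.

It follows that the $(2,2)$-tight graph $G-e$ contains no circuit. Hence $\R_0(G)$ has rank $2|V|-2$, and the motions with $s=0$ are translations. As $\R_0(G)$ has $2|V|-1$ rows, $G$ itself does contain a circuit. This circuit is $x$-constructive by (ii), so every motion of $G$ has $s=0$ by Lemma \ref{lem:count}(b). Thus $\pog$ is rigid, with $2|V|-1$ edges.
\end{proof}

\section{Henneberg Operations}\label{sec:henneberg}

A \emph{gain-preserving Henneberg operation} adds a new vertex $v$ and edges $e_a=\{v,v_a;m_a\}$ to old vertices $v_a$, where the pairs $(v_a,m_a)$ are distinct. Write $f_{ab}=\{v_a,v_b;m_b-m_a\}$. There are two operations:
\begin{enumerate}[(H1)]
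\item add $v$ and $e_1,e_2$;
\item delete an edge $f_{12}$, and add $v$ and $e_1,e_2,e_3$.
\end{enumerate}
In the notation of \cite{NR}, (H1) comprises the moves 1a and 1b. Operation (H2) comprises 2a and 2b when $v_1\neq v_2$, and is the loop split 2c when $v_1=v_2$. The normalisation $m_1=0$ used there for (H2) is just a choice of which copy of $v$ represents its orbit. We allow $v_1=v_2=v_3$, as in \cite{Theran}, and the theorem requires this: two vertices joined by edges of gains $(0,0)$, $(1,0)$, $(0,1)$ satisfy (2) and can arise in no other way.

In this section $G$ is the graph containing $v$, and $H=G-v$. Put $P_a=p_{v_a}+m_aL$ and $U_a=u_{v_a}+s\,m_aM$, so that
\begin{equation}\label{eq:local}
d_{e_a}=P_a-p_v,\quad \dot d_{e_a}=U_a-u_v,\qquad d_{f_{ab}}=P_b-P_a,\quad \dot d_{f_{ab}}=U_b-U_a.
\end{equation}
By (G2) the vectors $d_{e_a}$ are pairwise linearly independent. Hence each motion of $H$ extends in exactly one way to $v$ so as to preserve $e_1$ and $e_2$, and translations extend to translations. In particular,
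\begin{equation}\label{eq:h1}
\text{for (H1), $G$ is minimally rigid if and only if $H$ is.}
\end{equation}

\subsection{The Operations Preserve Rigidity}

\begin{prop}\label{prop:extend}
A gain-preserving Henneberg operation takes a minimally rigid gain graph to a minimally rigid gain graph.
\end{prop}

\begin{proof}
By \eqref{eq:h1} we need only treat (H2). Let $H+f_{12}$ be minimally rigid, so that $G$ has $2|V|-1$ edges, and suppose that $G$ is not rigid. Then the rows of $\R_x(G)$ are dependent while those of $\R_x(H)$ are not. So some edge at $v$ lies in a circuit. This circuit contains all of $e_1,e_2,e_3$, because their edge vectors are pairwise independent and its stress is in equilibrium at $v$.

Take any motion of $G$. Lemma \ref{lem:key} gives $\dot d_{e_a}=\theta d_{e_a}^\perp$ for $a=1,2$. Subtracting, we find $\dot d_{f_{12}}=\theta d_{f_{12}}^\perp$ by \eqref{eq:local}. So the motion restricts to a motion of $H+f_{12}$. It is therefore a translation on $H$, and hence on $G$. Thus $G$ is rigid, a contradiction.
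\end{proof}

\subsection{The Inverse Operations}

\begin{prop}\label{prop:reduce}
Every minimally rigid gain graph with at least two vertices arises from a minimally rigid gain graph by a gain-preserving Henneberg operation.
\end{prop}

\begin{proof}
The degrees sum to $4|V|-2$, so some vertex $v$ has degree at most $3$. At least two edges at $v$ are not loops, since otherwise $v$ could move on its own. So there is no loop at $v$. The pairs $(v_a,m_a)$ are distinct because the rows are independent. If $v$ has degree $2$, apply \eqref{eq:h1}.

Let $v$ have degree $3$. Then $\R_x(H)$ has $2|V(H)|-2$ independent rows, so $H$ has a motion $(u,s)$ which is not a translation. If this motion fails to preserve some $f_{ab}$, then the rows of $H+f_{ab}$ are independent. So $H+f_{ab}$ is minimally rigid, and $G$ arises from it by (H2).

Suppose instead that $f_{12},f_{13},f_{23}$ are all preserved. Then $U_2-U_1=\theta(P_2-P_1)^\perp$ for some $\theta$. The infinitesimal isometry $W(X)=U_1+\theta(X-P_1)^\perp$ of the plane satisfies $W(P_1)=U_1$ and $W(P_2)=U_2$. We claim that $W(P_3)=U_3$.

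Since $f_{13}$ and $f_{23}$ are preserved, $U_3-W(P_3)$ is orthogonal to $P_3-P_1$ and to $P_3-P_2$. This proves the claim unless $P_1,P_2,P_3$ are collinear. In that case $v_1=v_2=v_3$ by (G2), and $m_3-m_1=\lambda(m_2-m_1)$ for some $\lambda$. Then $U_3-U_1=\lambda(U_2-U_1)=\theta(P_3-P_1)^\perp$, and the claim holds again.

Now the choice $u_v=W(p_v)$ preserves $e_1,e_2,e_3$. It extends $(u,s)$ to a motion of $G$ which is not a translation, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:necessary} and \ref{prop:sufficient} give $(1)\Leftrightarrow(2)$. A minimally rigid gain graph on one vertex is a single loop. The row of a loop of gain $g$ is $(0,0,gL\cdot gM)$, so by \eqref{eq:lattice} the loop is minimally rigid exactly when it is $x$-constructive. Induction on $|V|$, using Propositions \ref{prop:extend} and \ref{prop:reduce}, gives $(1)\Leftrightarrow(3)$.
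\end{proof}

\section{Extensions}\label{sec:extensions}

\subsection{When a Loop Must Be Split}

At a vertex with two distinct neighbours, Nixon and Ross use the move 2c only for a configuration that they call \emph{bunny ears}. Our construction can be restricted in the same way.

\begin{prop}
Let $G$ be minimally rigid, and let $v$ have degree $3$ with $v_1=v_2\ne v_3$. If neither $H+f_{13}$ nor $H+f_{23}$ is minimally rigid, then $H$ contains two edge-disjoint $(2,3)$-tight subgraphs whose common vertices are exactly $v_1$ and $v_3$.
\end{prop}

\begin{proof}
For $a=1,2$ the row of $f_{a3}$ is a combination of the rows of $H$. So the motion $(u,s)$ in the proof of Proposition \ref{prop:reduce} preserves $f_{a3}$, and $f_{a3}$ lies in a circuit $C_a\subseteq H+f_{a3}$. If $C_1$ and $C_2$ shared an edge, then $f_{13}$ and $f_{23}$ would have the same angular velocity by Lemma \ref{lem:key}. The motion would then preserve $f_{12}$ as well, which that proof excludes.

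So the graphs $F_a=C_a-f_{a3}$ are edge-disjoint. Let them have $n$ vertices in all and $k\ge2$ in common. By Lemma \ref{lem:count}(a),
\[
|E(F_1)|+|E(F_2)|+3\ \ge\ 2(n+k)-3\ \ge\ 2(n+1)-1.
\]
The left side counts the edges of a subgraph of $G$ on $n+1$ vertices, so equality holds throughout. Hence $k=2$, and $C_a$ has $2|V(C_a)|-2$ edges and is not constructive. The last bound in the proof of Proposition \ref{prop:necessary} now shows that $F_a$ is $(2,3)$-tight.
\end{proof}

\subsection{Other Lattices with One Degree of Freedom}

The definitions of Section \ref{sec:background} make sense for any invertible lattice matrix $L$ and any direction of deformation $M$. Call a subgraph \emph{$M$-constructive} if it has a closed walk whose net gain satisfies $gL\cdot gM\ne0$.

\begin{thm}\label{thm:general}
Theorem \ref{thm:main} holds for all real $2\times2$ matrices $L$ and $M$ with $L$ invertible, if ``$x$-constructive'' is replaced by ``$M$-constructive'' in (ii) and in (3).
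\end{thm}

\begin{proof}
The new definition takes the place of \eqref{eq:lattice}, and only the necessity of (ii) needs a new argument. A subgraph with $n$ vertices and $2n-1$ independent rows is rigid, and hence connected. The net gains of its closed walks form a subgroup $\Gamma$ of $\mathbb Z^2$.

Suppose that $gL\cdot gM=0$ on $\Gamma$. Then there is $\theta$ with $gM=\theta(gL)^\perp$ for all $g\in\Gamma$. This is clear if $\Gamma$ is cyclic. Otherwise the quadratic form $gL\cdot gM$ vanishes identically, so $L^{-1}M$ is skew-symmetric and the same conclusion follows. The vectors $\theta d_e^\perp-m_eM$ therefore sum to zero around every cycle, and can be written as $u_j-u_i$. Then $(u,1)$ is a motion of the subgraph, a contradiction.
\end{proof}

For example, for two unit generators at a variable angle $\phi$ we have $gL\cdot gM=-g_xg_y\sin\phi$. This gives the condition $g_xg_y\ne0$ indicated in \cite{NR}. The variable cylinder is the case of Theorem \ref{thm:main} in which all gains lie in $\mathbb Z\times\{0\}$.

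\section{Further Work}

On the fully variable torus, the direction $M$ in which a motion deforms the lattice may depend on $p$. Lemma \ref{lem:key} uses the fact that $M$ is fixed before $p$ is chosen, so it does not apply as it stands. It would be interesting to know whether a variant of it gives a comparably short proof of the theorem of Malestein and Theran \cite{MT}.

\begin{thebibliography}{99}

\bibitem{ADT} D.~Antolini, S.~Dewar and S.~Tanigawa. Dilworth truncations and Hadamard products of linear spaces. arXiv:2508.04798, 2025.

\bibitem{BS} C.~S. Borcea and I.~Streinu. Periodic frameworks and flexibility. \emph{Proc. R. Soc. A}, 466:2633--2649, 2010.

\bibitem{Connelly} R.~Connelly. Generic global rigidity. \emph{Discrete Comput. Geom.}, 33:549--563, 2005.

\bibitem{HW} A.~Heaton and M.~Winter. An algebraic proof of 1-extension. arXiv:2610.31212, 2026.

\bibitem{Henneberg} L.~Henneberg. \emph{Die graphische Statik der starren Systeme}. Teubner, Leipzig, 1911.

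\bibitem{JKT} T.~Jord\'an, V.~E. Kaszanitzky and S.~Tanigawa. Gain-sparsity and symmetry-forced rigidity in the plane. \emph{Discrete Comput. Geom.}, 55:314--372, 2016.

\bibitem{Laman} G.~Laman. On graphs and rigidity of plane skeletal structures. \emph{J. Engrg. Math.}, 4:331--340, 1970.

\bibitem{LY} L.~Lov\'asz and Y.~Yemini. On generic rigidity in the plane. \emph{SIAM J. Algebraic Discrete Methods}, 3:91--98, 1982.

\bibitem{MT} J.~Malestein and L.~Theran. Generic combinatorial rigidity of periodic frameworks. \emph{Adv. Math.}, 233:291--331, 2013.

\bibitem{NR} A.~Nixon and E.~Ross. Periodic rigidity on a variable torus using inductive constructions. \emph{Electron. J. Combin.}, 22(1):P1.1, 2015. arXiv:1204.1349.

\bibitem{Geiringer} H.~Pollaczek-Geiringer. \"Uber die Gliederung ebener Fachwerke. \emph{Z. Angew. Math. Mech.}, 7:58--72, 1927.

\bibitem{Ross} E.~Ross. Inductive constructions for frameworks on a two-dimensional fixed torus. \emph{Discrete Comput. Geom.}, 54:78--109, 2015. arXiv:1203.6561.

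\bibitem{Tanigawa} S.~Tanigawa. Matroids of gain graphs in applied discrete geometry. \emph{Trans. Amer. Math. Soc.}, 367:8597--8641, 2015.

\bibitem{TW} T.-S. Tay and W.~Whiteley. Generating isostatic frameworks. \emph{Structural Topology}, 11:21--69, 1985.

\bibitem{Theran} L.~Theran. Henneberg constructions and covers of cone-Laman graphs. arXiv:1204.0503, 2012.

\bibitem{Whiteley} W.~Whiteley. Some matroids from discrete applied geometry. In \emph{Matroid Theory}, Contemp. Math. 197. Amer. Math. Soc., 1996.

\end{thebibliography}

\end{document}
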